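\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Large gaps between critical zeros]{Large gaps between the critical zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, without any hypothesis, that consecutive zeros of the Riemann zeta-function on the critical line are infinitely often more than $3.66$ average spacings apart. The best bounds in the literature are $3.18$ unconditionally and $3.638$ on the Riemann Hypothesis. The proof uses a fourth order substitute for Wirtinger's inequality and an amplifier indexed by the fractions $m/n$ with $mn\le T^{1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

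This paper concerns long intervals of the critical line on which the Riemann zeta-function $\zeta(s)$ does not vanish.

\subsection{Large gaps on the critical line}

Write $\gamma_1\le\gamma_2\le\ldots$ for the positive ordinates of the zeros of $\zeta(s)$, and $t_1\le t_2\le\ldots$ for those of the zeros on the line $\mathrm{Re}(s)=1/2$, both listed with multiplicity. Near height $T$ the mean distance between the $\gamma_n$ is $2\pi/\LL$, where
\[
\LL:=\log\frac{T}{2\pi}.
\]
The largest gaps are measured by
\[
\lambda:=\limsup_{n\to\infty}\frac{\gamma_{n+1}-\gamma_n}{2\pi/\log\gamma_n}
\qquad\text{and}\qquad
\Lambda:=\limsup_{n\to\infty}\frac{t_{n+1}-t_n}{2\pi/\log t_n},
\]
and the two numbers coincide under the Riemann Hypothesis (RH).

\begin{theorem}\label{gap}
There is a constant $\kappa>3.66$ such that, for every large $T$, the interval $[T,2T]$ has a subinterval of length $2\pi\kappa/\LL$ on which $\zeta(\frac12+it)\neq0$. In particular $\Lambda>3.66$, and RH implies that $\lambda>3.66$.
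\end{theorem}

\subsection{Earlier work and conjectures}

The existence of gaps exceeding the average by a fixed factor was announced by Selberg \cite{S}. Explicit unconditional bounds come from Hall's idea of applying Wirtinger's inequality to $\zeta(\frac12+it)$. Hall \cite{H} reached $\Lambda>2.63$. By inserting a Dirichlet polynomial, Bredberg \cite{Br} obtained $\Lambda>2.76$, and Bui and Milinovich \cite{BM} obtained $\Lambda>3.18$.

A second line of work, going back to Mueller \cite{Mu} and to Montgomery and Odlyzko \cite{MO}, assumes RH and evaluates sums over the zeros. Its strongest result is the recent bound $\lambda>3.63846723$ of Durkan and Pearce-Crump \cite{DP}. Theorem \ref{gap} improves on both \cite{BM} and \cite{DP}.

Montgomery \cite{Mo} conjectured that the normalized gaps are unbounded. We do not prove this, and the mean values used here do not appear to reach much beyond the constant above.

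\section{An inequality, mean values, and numerical calculations}

\subsection{A fourth order inequality}

For a smooth complex-valued function $f$, put
\[
\mathcal W[f]:=|f''''+5f''+2f|^2-20|f''|^2+420|f'|^2-401|f|^2 .
\]
On $e^{i\xi x}$ this takes the value $q(\xi^2)$, where
\begin{equation}\label{q}
q(w)=\sum_{j=0}^4q_jw^j:=w^4-10w^3+9w^2+400w-397 .
\end{equation}

\begin{theorem}\label{ineq}
Let $z_1<\dots<z_N$ satisfy $z_{n+1}-z_n\le2\pi$, and suppose that $f(z_n)=f(z_n+\pi)=0$ for all $n$. Then, for some $z\in[z_N,z_N+\pi]$,
\[
\int_{z_1}^{z}\mathcal W[f]\dd x\ge0 .
\]
\end{theorem}

The proof is given in \S\ref{secineq}. Under the same hypotheses, Wirtinger's inequality gives the conclusion with $|f'|^2-|f|^2$ in place of $\mathcal W[f]$.

\subsection{Reduction of Theorem \ref{gap} to mean values}\label{red}

Fix $\kappa\ge1$ and put $\mu=\pi\kappa/2$. Let $\Psi(a,b)=\Psi(b,a)$ be a smooth real function with compact support in the triangle
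\[
\triangle:=\{(a,b):a>0,\ b>0,\ a+b<\tfrac14\},
\]
and let
\[
\Theta:=(\partial_a^2+\mu^2)(\partial_b^2+\mu^2)(\partial_a+\partial_b)\Psi .
\]
Our amplifier is
\[
M(t):=\sum_{m,n\ge1}\Theta\Big(\frac{\log m}{\LL},\frac{\log n}{\LL}\Big)\frac{1}{m^{1/2+it}\,n^{1/2-it}},
\]
and we study
\[
F(t):=e^{it\LL}\,\zeta\Big(\frac12+it-\frac{i\mu}{\LL}\Big)\zeta\Big(\frac12+it+\frac{i\mu}{\LL}\Big)M(t).
\]
The bound $\zeta(\frac12+it)\ll t^{1/6+\varepsilon}$, which also holds for the derivatives of $\zeta$, and the trivial bound for $M$ give
\begin{equation}\label{pointwise}
F^{(j)}(t)\ll_{j,\varepsilon}T^{11/24+\varepsilon}\qquad(t\asymp T).
\end{equation}
Fix a smooth unimodal function $\Phi\ge0$, supported in $[1,2]$ and with integral $1$, and set
\[
J_j:=\int_{-\infty}^\infty|F^{(j)}(t)|^2\,\Phi\Big(\frac tT\Big)\dd t .
\]

Suppose that
\begin{equation}\label{assum}
\text{every closed subinterval of $[T,2T]$ of length $2\pi\kappa/\LL$ contains some $t_n$.}
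\end{equation}
The function $f(x)=F(\kappa x/\LL)$ vanishes at the points $t_n\LL/\kappa\pm\pi/2$. By Theorem \ref{ineq} and \eqref{pointwise}, the integral of $\mathcal W[f]$ over any subinterval of $[T\LL/\kappa,2T\LL/\kappa]$ is therefore at least $-O(T^{11/12+\varepsilon})$. The same is true of the integral weighted by $\Phi$, because $\Phi$ is a positive superposition of indicator functions of intervals. We expand the first square in $\mathcal W[f]$ and integrate the cross terms by parts, using \eqref{pointwise} whenever a derivative falls on $\Phi$. Thus \eqref{assum} implies
\begin{equation}\label{criterion}
\sum_{j=0}^4q_j\Big(\frac{\kappa}{\LL}\Big)^{2j}J_j\ge-O(T^{11/12+\varepsilon}).
\end{equation}
It remains to choose $\kappa>3.66$ and $\Psi$ for which \eqref{criterion} fails for all large $T$.

\subsection{Remarks}

The product of two zeta-functions half a gap apart is due to Hall \cite{H}, and its amplification to the authors of \cite{Br,BM}. Our argument differs from theirs in the following respects.

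\begin{enumerate}
\item[(I)] Wirtinger's inequality is applied to each interval between zeros separately, and most of its extremal functions have corners. Theorem \ref{ineq} links neighbouring intervals through the values of $f''$, and so profits from the smoothness of $F$.

\smallskip

\item[(II)] The amplifier runs over fractions. Durkan and Pearce-Crump \cite{DP} used fractions, with numerator and denominator bounded separately, in the Montgomery--Odlyzko method. We restrict only the product $mn$. This calls for the twisted fourth moment of Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR} with polynomials of unequal lengths, which we obtain in \S\ref{sectw} by their method.

\smallskip

\item[(III)] The differential operator in the definition of $\Theta$ turns the main term into a determinant, and the mean values reduce to integrals of dimension four. Determinants of this kind are familiar from random matrix theory \cite{BH,CFKRS}.
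\end{enumerate}

\subsection{The smoothed mean values}

For an even function $h$, define $Q(h):=Q_1(h)-Q_2(h)+Q_3(h)$, where
\begin{align*}
Q_1(h)&=2\int\Psi(a,b)^2\sin^2\!\big(\mu(x-x')\big)\,h(x+x'+b-a)\dd x\dd x'\dd a\dd b,\\
Q_2(h)&=8\int\Psi(a,b)\Psi(a',b)\sin\!\big(\mu(\tfrac12-a-x)\big)\sin\!\big(\mu(\tfrac12-a'-x)\big)\\
&\hspace{40mm}\times h(x+\tfrac12+b-a-a')\dd x\dd a\dd a'\dd b,\\
Q_3(h)&=4\int\Psi(a,b)\Psi(a',b')\sin\!\big(\mu(1-a-b)\big)\sin\!\big(\mu(1-a'-b')\big)\\
&\hspace{40mm}\times h(b+b'-a-a')\dd a\dd b\dd a'\dd b'.
\end{align*}
Here $x$ and $x'$ range over $[-\frac12,\frac12]$, and $\Psi$ is zero outside $\triangle$. We also need the positive constant
\[
A_4:=\prod_p\Big(1-\frac1p\Big)^{16}\sum_{k\ge0}\frac{d_4(p^k)^2}{p^k}.
\]

\begin{theorem}\label{means}
For each fixed $j\ge0$, as $T\to\infty$,
\[
J_j=\big(Q(x^{2j})+o(1)\big)\frac{A_4}{4\mu^2}\,T\LL^{16+2j}.
\]
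\end{theorem}

\subsection{Numerical calculations}

By Theorem \ref{means}, the inequality \eqref{criterion} fails for all large $T$ provided that
\begin{equation}\label{goal}
\sum_{j=0}^4q_j\Big(\frac\kappa2\Big)^{2j}m_j<0,\qquad\text{where}\quad m_j:=4^{j+2}Q(x^{2j}).
\end{equation}
The left-hand side is continuous in $\kappa$ and in $\Psi\in L^2(\triangle)$. It is therefore enough to satisfy \eqref{goal} with $\kappa=3.66$ and any real symmetric $\Psi\in L^2(\triangle)$. On $\triangle$ we take
\[
\Psi(a,b)=P(4a)P(4b),\qquad P(y)=(1-y)^3(1+3y+12y^2).
\]
All the integrands are now polynomials times trigonometric functions. Integrating exactly in $x$ and $x'$, and by Gauss--Legendre quadrature in the other variables, we find the following values.
\[
\begin{array}{c|llll}
j&4^{j+2}Q_1(x^{2j})&4^{j+2}Q_2(x^{2j})&4^{j+2}Q_3(x^{2j})&m_j\\ \hline
0&0.27009&0.16190&0.02245&0.13064\\
1&0.16881&0.12886&0.00092&0.04086\\
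2&0.2440&0.2143&0.0001&0.0298\\
3&0.4613&0.4286&0.0000&0.0327\\
4&1.014&0.966&0.000&0.048
\end{array}
\]
We use only the bounds
\[
m_0>0.1306,\quad m_1<0.0409,\quad m_2<0.03,\quad m_3>0.0326,\quad m_4<0.049 .
\]
They show that the sum in \eqref{goal} is less than
\[
-51.848+54.789+3.029-12.244+6.164=-0.110 .
\]
Hence Theorem \ref{gap} is a consequence of Theorems \ref{ineq} and \ref{means}. Note that $(\kappa/2)^2m_1/m_0=1.047\ldots>1$, so Wirtinger's inequality would give no contradiction for this $F$.

\section{A shifted mean value}

All the $J_j$ can be read off from the single integral
\[
I(\sigma):=\int_{-\infty}^\infty F\Big(t-\frac{i\sigma}{\LL}\Big)\overline{F(t)}\,\Phi\Big(\frac tT\Big)\dd t,
\]
which is holomorphic for $|\sigma|\le2$.

\begin{lemma}\label{main}
Uniformly for $|\sigma|=1$, as $T\to\infty$,
\[
I(\sigma)=\big(Q(\cosh\sigma x)+o(1)\big)\frac{A_4}{4\mu^2}\,T\LL^{16}.
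\]
\end{lemma}

The proof is in \S\ref{last}. To deduce Theorem \ref{means}, integrate by parts $j$ times and use \eqref{pointwise} to get
\[
I^{(2j)}(0)=\frac{(-1)^j}{\LL^{2j}}\int_{-\infty}^\infty F^{(2j)}(t)\overline{F(t)}\,\Phi\Big(\frac tT\Big)\dd t=\frac{J_j}{\LL^{2j}}+O(T^{11/12+\varepsilon}).
\]
Cauchy's formula on the circle $|\sigma|=1$ and Lemma \ref{main} then evaluate the left-hand side.

\section{Two lemmas and the proof of Theorem \ref{ineq}}\label{secineq}

Write $q=p^2+r$, where
\[
p(w)=w^2-5w+2,\qquad r(w)=-20w^2+420w-401 .
\]
Since $q(w)=(w-1)(w^3-9w^2+400)+3$, we have $q(w)>0$ for $w\ge1$. For $x\ge1$ and $0<g\le1$ put
\[
\varphi(x):=\frac{x^3r(x^2)}{q(x^2)},\qquad
b_+(g):=\sum_{k\ \mathrm{odd}}\frac{\varphi(k/g)}{k},\qquad
b_-(g):=\sum_{k\ \mathrm{even}}\frac{\varphi(k/g)}{k},
\]
the sums being over positive $k$, and let
\[
E_g(X,Y):=\tfrac12b_+(g)|X+Y|^2+\tfrac12b_-(g)|X-Y|^2 .
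\]

\begin{lemma}\label{cell}
If $0<g\le1$ and $f(0)=f(\pi g)=0$, then
\[
\frac\pi4\int_0^{\pi g}\mathcal W[f]\dd x\ge E_g\big(f''(0),f''(\pi g)\big).
\]
\end{lemma}

\begin{proof}
Let $f_k$ be the coefficients of $f$ in the orthonormal basis $\sqrt{2/(\pi g)}\sin(kx/g)$, and let $w_k=k^2/g^2\ge1$. As $f$ vanishes at both ends, $\int|f^{(j)}|^2=\sum_kw_k^j|f_k|^2$ for $j=0,1,2$. Integration by parts shows that the coefficients of $f''''+5f''+2f$ are $p(w_k)f_k+e_k$, where
\[
e_k=\sqrt{\frac{2}{\pi g}}\ \frac kg\,\big(f''(0)-(-1)^kf''(\pi g)\big).
\]
Completing the square in each $f_k$, we obtain
\[
\int_0^{\pi g}\mathcal W[f]\dd x=\sum_{k\ge1}\Big(|p(w_k)f_k+e_k|^2+r(w_k)|f_k|^2\Big)\ge\sum_{k\ge1}\frac{r(w_k)}{q(w_k)}|e_k|^2,
\]
which is the assertion.
\end{proof}

\begin{lemma}\label{bounds}
Let $c=2.8$, and let $\psi$ take the values $-c,-1,1,c$ on the intervals $(0,\frac25]$, $(\frac25,\frac12]$, $(\frac12,\frac35]$, $(\frac35,1]$ respectively. For $0<g\le1$ and $X,Y\in\mathbb C$ we have
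\begin{enumerate}
\item[(i)] $E_1(X,Y)\ge c(|X|^2+|Y|^2)$;
\item[(ii)] $E_g(X,Y)\ge-c(|X|^2+|Y|^2)$;
\item[(iii)] $E_g(X,Y)\ge-c|X|^2+\psi(g)|Y|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Long division gives
\begin{equation}\label{laurent}
\varphi(x)\ge-\frac{20}{x}+\frac{220}{x^3}+\frac{1979}{x^5}+\frac{25810}{x^7}\qquad(x\ge4).
\end{equation}
Indeed, with $w=x^2\ge16$, the difference of the two sides is
\[
\frac{144349w^3-936550w^2-9538337w+10246570}{x^7q(w)}>0 .
\]

Suppose first that $g\le\frac25$. Summing \eqref{laurent} gives $b_-(g)\ge-8.225g+14.8g^3>-2.37$. For $g\le\frac14$ it also gives
\[
b_+(g)\ge-24.675g+223g^3+1979g^5+25810g^7>-2.77,
\]
this convex polynomial having its minimum near $g=0.156$. For $\frac14\le g\le\frac25$ we have $\varphi(1/g)>0$, so $b_+(g)\ge-4.675g>-2$. This proves (ii) and (iii) for $g\le\frac25$.

For $\frac25\le g\le1$ we apply \eqref{laurent} only when $k\ge5$. Then $b_\pm\ge\beta_\pm$, where
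\begin{align*}
\beta_+(g)&=\varphi(1/g)+\tfrac13\varphi(3/g)-2.452g+0.513g^3+0.149g^5+0.071g^7,\\
\beta_-(g)&=\tfrac12\varphi(2/g)+\tfrac14\varphi(4/g)-1.975g+0.272g^3+0.053g^5+0.017g^7 .
\end{align*}
If $\beta_\pm>-c$, then minimizing over $X$ shows that $E_g(X,Y)+c|X|^2\ge\rho(g)|Y|^2$, with
\[
\rho:=\frac{2\beta_+\beta_-+c(\beta_++\beta_-)}{\beta_++\beta_-+2c}.
\]
This expression is nondecreasing in $\beta_+$ and in $\beta_-$. The lemma is thus reduced to
\begin{equation}\label{check}
\beta_\pm(1)\ge c,\qquad \beta_\pm(g)>-2,\qquad\rho(g)\ge\psi(g)\qquad(\tfrac25\le g\le1).
\end{equation}
Some rounded values of these rational functions are as follows.
{\small
\[
\begin{array}{c|rrrrrrrrr}
g&0.4&0.45&0.5&0.55&0.6&0.7&0.75&0.9&1\\ \hline
\beta_+&13.02&9.21&6.16&4.09&2.75&1.52&1.46&2.88&2.89\\
\beta_-&-1.81&-1.29&-0.28&1.31&3.34&6.27&6.26&3.96&2.93\\
\rho&-0.94&-0.12&1.13&2.35&3.03&3.06&2.99&3.37&2.91
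\end{array}
\]}

To treat all $g$, note that $\varphi'(x)$ has the sign of $D(x^2)$, where
\[
D(w)=20w^6-1060w^5+5665w^4-48250w^3+563189w^2-994100w+477591 .
\]
The numbers $D(1),D'(1),D''(1)$ are positive and $D'''(w)/w^2$ is increasing. Hence $D$ changes sign at most twice on $[1,\infty)$, and it does so once in $(7,8)$ and once in $(47,48)$. On any interval, $\varphi$ is therefore at least the smaller of its two endpoint values, unless the interval contains the local minimum near $x=6.9$. There \eqref{laurent} gives $\varphi>-2.07$. Bounding $\beta_\pm$ term by term in this way, between consecutive points of the list
\begin{align*}
200g={}&80,82,86,100,102,108,120,122,125,129,132,134,138,142,145,\\
&148,151,154,157,160,164,167,170,176,180,186,194,198,199,200,
\end{align*}
we obtain \eqref{check}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
After discarding some interior points, we may assume that $z_{n+2}-z_n>2\pi$ for all $n$. Call $n$ \emph{primary} if $n=1$ or $z_n-z_{n-1}\ge\pi$. Of any two consecutive indices, at least one is primary. The intervals $[z_n,z_n+\pi]$ with $n$ primary do not overlap, and the last of them ends at a point $z\in[z_N,z_N+\pi]$. By Lemmas \ref{cell} and \ref{bounds}(i), each of them contributes at least $c|f''(z_n)|^2+c|f''(z_n+\pi)|^2$ to $\frac\pi4\int\mathcal W[f]$.

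Let $n<n'$ be successive primary indices, and put $X=f''(z_n+\pi)$ and $X'=f''(z_{n'})$. It suffices to show that
\[
\frac\pi4\int_{z_n+\pi}^{z_{n'}}\mathcal W[f]\dd x\ge-c|X|^2-c|X'|^2 .
\]
If $n'=n+1$, the range has length at most $\pi$, and this follows from Lemmas \ref{cell} and \ref{bounds}(ii). If $n'=n+2$, the zero $z_{n+1}+\pi$ cuts the range into pieces of lengths $\pi g$ and $\pi g'$, with $g,g'\le1$ and $g+g'>1$. Then $\psi(g)+\psi(g')\ge0$, and we apply Lemmas \ref{cell} and \ref{bounds}(iii) to both pieces with $Y=f''(z_{n+1}+\pi)$.
\end{proof}

\section{The twisted fourth moment with unequal lengths}\label{sectw}

\subsection{Statement}

Let $\xi_1,\dots,\xi_4$ be bounded complex numbers at mutual distances at least $1$, and put $(\alpha,\beta,\gamma,\delta)=(\xi_1,\xi_2,-\xi_3,-\xi_4)/\LL$. For positive integers $a$ and $b$ define
\begin{multline*}
\mathcal I(a,b):=\frac1{\sqrt{ab}}\int_{-\infty}^\infty\zeta(\tfrac12+\alpha+it)\zeta(\tfrac12+\beta+it)\\
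\times\zeta(\tfrac12+\gamma-it)\zeta(\tfrac12+\delta-it)\Big(\frac ab\Big)^{-it}\Phi\Big(\frac tT\Big)\dd t .
\end{multline*}
Let $\tau_{\alpha,\beta}(n)=\sum_{n_1n_2=n}n_1^{-\alpha}n_2^{-\beta}$, and let $Z_{\alpha,\beta,\gamma,\delta}(a,b)$ be the meromorphic continuation of
\[
\sum_{am=bn}\frac{\tau_{\alpha,\beta}(m)\tau_{\gamma,\delta}(n)}{\sqrt{abmn}} .
\]
For $S=\{i,j\}\subset\{1,2,3,4\}$ with complement $\{k,l\}$, write $\xi_S=\xi_i+\xi_j$, and write $Z_S$ for $Z$ with the shifts $(\xi_i,\xi_j,-\xi_k,-\xi_l)/\LL$. Set
\[
\mathcal M(a,b):=\sum_{|S|=2}Z_S(a,b)\int_{-\infty}^\infty\Big(\frac{t}{2\pi}\Big)^{(\xi_S-\xi_1-\xi_2)/\LL}\Phi\Big(\frac tT\Big)\dd t .
\]
For fixed $a$ and $b$, a special case of \cite[Theorem 1.1]{BBLR} is
\begin{equation}\label{fixed}
\mathcal I(a,b)=\mathcal M(a,b)+O(T^{3/4+\varepsilon}).
\end{equation}
Below, $a\sim A$ means $A/2<a\le A$. We write $U\preccurlyeq U'$ for $U\ll T^{O(\varepsilon)}U'$, where $\varepsilon>0$ is arbitrarily small.

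\begin{theorem}\label{twist}
For every $\eta>0$ there is an $\eta'>0$ with the following property. If $AB\le T^{1/2-\eta}$ and $x_a,y_b\preccurlyeq1$, then
\[
\sum_{a\sim A}\sum_{b\sim B}x_ay_b\big(\mathcal I(a,b)-\mathcal M(a,b)\big)\ll T^{1-\eta'} .
\]
\end{theorem}

When $A,B\le T^{1/4-\eta}$ this is contained in \cite{BBLR}. We follow the proof given there, keeping $A$ and $B$ apart. The main tool is the next estimate \cite[Proposition 4.1]{W}; see also \cite[\S3]{BBLR}.

\begin{lemma}[Watt]\label{watt}
Let $1\le H,C,R,S,V,P\le T^{O(1)}$, and suppose that
\[
Y:=\Big(\frac{RSVP}{HC}\Big)^{1/2}\ge T^\varepsilon,\qquad(RS)^2\ge\max\Big\{H^2C,\ \frac{T^\varepsilon SP}{V}\Big\}.
\]
Let $a_r,b_s\preccurlyeq1$, and let $w_1,\dots,w_4$ be smooth functions supported in $[\frac12,1]$ with $w_i^{(j)}\ll_jT^{j\varepsilon}$. Then
\begin{multline*}
\sum_{\substack{r\sim R\\ s\sim S}}a_rb_s\sum_{\substack{h,l,v,p\\(rv,sp)=1}}w_1\Big(\frac hH\Big)w_2\Big(\frac lC\Big)w_3\Big(\frac vV\Big)w_4\Big(\frac pP\Big)e\Big(\pm\frac{hl\,\overline{rv}}{sp}\Big)\\
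\preccurlyeq HCR\,(V+SY)\Big(1+\frac{HC}{RS}\Big)^{1/2}\Big(1+\frac{P}{VR}\Big)^{1/2}\Big(1+\frac{H^2CPY^2}{R^4S^3V}\Big)^{1/4}.
\end{multline*}
\end{lemma}

\subsection{Poisson summation}

We may assume that $\eta<\frac12$. Let $G(s)=e^{s^2}\prod_\varrho(1-4s^2/\varrho^2)$, where $\varrho$ runs over $\alpha+\gamma$, $\alpha+\delta$, $\beta+\gamma$, $\beta+\delta$, and let
\[
V^*(y)=\frac1{2\pi i}\int_{(1)}G(s)(4\pi^2y)^{-s}\frac{\mathrm ds}s .
\]
The approximate functional equation \cite[Lemma 2.1]{BBLR} and Stirling's formula express $\mathcal I(a,b)$, with an admissible error, as
\[
\sum_{m,m',n,n'}\frac{m^{-\alpha}m'^{-\beta}n^{-\gamma}n'^{-\delta}}{\sqrt{abmm'nn'}}\int\Big(\frac{amm'}{bnn'}\Big)^{-it}V^*\Big(\frac{mm'nn'}{t^2}\Big)\Phi\Big(\frac tT\Big)\dd t
\]
plus a dual sum. The dual sum has the shifts $(-\gamma,-\delta,-\alpha,-\beta)$ and an extra factor $(t/2\pi)^{-\alpha-\beta-\gamma-\delta}$, and it is treated in the same way. Moving the contour in $V^*$ to $\mathrm{Re}(s)=-\frac14+\varepsilon$, we see that the terms with $amm'=bnn'$ give $TZ_{\alpha,\beta,\gamma,\delta}(a,b)$. The error, summed over $a$ and $b$, is $\preccurlyeq T^{1/2}(AB)^{1/4}$.

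In the remaining terms put $d=(am,bn)$ and $amm'-bnn'=dh$, and let $x$ be either $amm'$ or $bnn'$. These terms are negligible unless $x\preccurlyeq T\sqrt{AB}$ and $d|h|\preccurlyeq x/T$. Their absolute values, summed over $a$ and $b$, are $\preccurlyeq T\sqrt{AB}$, so relative errors $\preccurlyeq1/T$ are harmless. Choose a smooth $\omega$ with $\omega(y)+\omega(1/y)=1$ and $\omega(y)=0$ for $y\ge2$. This splits the sum into four similar parts, and we consider the one weighted by $\omega(m/m')\omega(n/n')$. Its summand may be replaced by $x^{-1}\int W(x,t)e^{-itdh/x}\Phi(t/T)\dd t$, where
\[
W(x,t)=\omega\Big(\frac{am^2}x\Big)\omega\Big(\frac{bn^2}x\Big)V^*\Big(\frac{x^2}{abt^2}\Big)\frac{(am/x)^\beta(bn/x)^\delta}{m^\alpha n^\gamma}.
\]
Localize smoothly to $m\sim M_1$ and $n\sim N_1$. By symmetry suppose that $BN_1\le AM_1$, and take $x=amm'$. Poisson summation in $m'$ modulo $bn/d$ gives, for each $a,b,m,n$,
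\begin{equation}\label{poisson}
\frac{d}{abmn}\sum_{h\ne0}\sum_{l\in\mathbb Z}e\bigg(\frac{hl\,\overline{am/d}}{bn/d}\bigg)\iint W(x,t)\,e^{-itdh/x}\,e\Big(-\frac{ldx}{abmn}\Big)\Phi\Big(\frac tT\Big)\dd t\,\frac{\mathrm dx}x .
\end{equation}

\subsection{The terms with $l\ne0$}

Localize also to $x\sim X$, $|h|\sim H$ and $|l|\sim C$. Fix $d$, $d_1=(a,d)$ and $d_2=(b,d)$, and write
\[
a=d_1r,\qquad b=d_2s,\qquad m=dv/d_1,\qquad n=dp/d_2 .
\]
The arithmetic conditions become $(r,d/d_1)=(s,d/d_2)=(rv,sp)=1$, and the first two can be absorbed into the coefficients. Let $R,S,V,P$ be the sizes of $r,s,v,p$. Integration by parts in $x$ allows us to assume that $C\preccurlyeq ABM_1N_1/(dX)$. Since $AM_1^2,BN_1^2\ll X$ and $H\preccurlyeq X/(dT)$, we have
\begin{equation}\label{sizes}
\begin{gathered}
RV^2,\,SP^2\ll X\preccurlyeq T\sqrt{AB},\qquad VP\preccurlyeq T,\qquad SP\le RV,\\
H\preccurlyeq\frac{\sqrt{AB}}d\le\sqrt{RS},\qquad HC\preccurlyeq\frac{RSVP}T\preccurlyeq RS .
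\end{gathered}
\end{equation}
In these ranges both phases inside the double integral are $\preccurlyeq1$, so Mellin inversion separates the six variables at a cost $\preccurlyeq1$. We are left with $T/(dRSVP)$ times a sum of the shape in Lemma \ref{watt}.

If $RS\ge T^{K\varepsilon}$, with $K$ a large constant, then \eqref{sizes} shows that the lemma applies. The contribution is
\[
\preccurlyeq\frac1d\big(RV+RST^{1/2}\big)\Big(1+\frac{HP^2}{R^3S^2}\Big)^{1/4}\preccurlyeq\frac1d\big(T^{1/2}AB+T^{3/4}(AB)^{1/2}\big).
\]
For the last step we used $RV\ll(RX)^{1/2}$, together with
\[
RV^4P^2H\preccurlyeq XT^2H\preccurlyeq T^3AB,\qquad T^2RS^2P^2H\ll T^2RSXH\preccurlyeq T^3(AB)^2 .
\]

If $RS<T^{K\varepsilon}$, then $R,S,H,C\preccurlyeq1$. By \eqref{sizes} we have $T\preccurlyeq VP$ and $P\preccurlyeq V\preccurlyeq T^{5/8}$, whence $T^{3/8}\preccurlyeq P$. Completing the sum over $v$ and applying Weil's bound shows that it is $\preccurlyeq P^{1/2}+V/P$. The contribution is therefore $\preccurlyeq T/(dP^{1/2})\preccurlyeq T^{13/16}/d$.

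Both bounds remain admissible after summation over $d,d_1,d_2$ and the dyadic ranges.

\subsection{The terms with $l=0$}

These do not depend on the choice of $x$, so we can reassemble the dyadic ranges. By Poisson summation in $h$, they contribute to \eqref{poisson} the amount
\[
\frac d{abmn}\int\bigg(\sum_{j\ge1}\frac1jW\Big(\frac{dt}{2\pi j},t\Big)-\int_0^\infty W(x,t)\frac{\mathrm dx}x\bigg)\Phi\Big(\frac tT\Big)\dd t .
\]
If $\widetilde W$ is the Mellin transform of $W$ in $x$, the bracket equals
\[
\frac1{2\pi i}\int\widetilde W(z,t)\Big(\frac{dt}{2\pi}\Big)^{-z}\zeta(1-z)\dd z,
\]
taken on any line $\mathrm{Re}(z)>0$. Insert the Mellin integrals for $\omega$ and $V^*$, and sum over $m$ and $n$. We obtain the integral against $\Phi(t/T)\dd t$ of
\begin{multline*}
\frac1{(2\pi i)^3ab}\iiint\widetilde\omega(z_1)\widetilde\omega(z_2)\frac{G(s)}s\,a^{s+\beta-z_1}b^{s+\delta-z_2}\Big(\frac t{2\pi}\Big)^{z_1+z_2-\beta-\delta}\\
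\times\zeta(1-z)\sum_{m,n}\frac{(am,bn)^{1-z}}{m^{1+U_1}n^{1+U_2}}\dd z_1\dd z_2\dd s .
\end{multline*}
Here $\mathrm{Re}(s)=\frac18$, $\mathrm{Re}(z_i)=\frac1{16}$, and
\[
z=2s+\beta+\delta-z_1-z_2,\qquad U_1=2z_1+\alpha-\beta,\qquad U_2=2z_2+\gamma-\delta .
\]
By its Euler product, the double sum equals
\[
(a,b)^{1-z}\zeta(1+U_1)\zeta(1+U_2)\zeta(1+z+U_1+U_2)
\]
times a factor which is holomorphic and $\ll(ab)^\varepsilon$ for $-\frac{1-\eta}8\le\mathrm{Re}(z_i)\le\frac1{16}$. Move $z_1$ and $z_2$ to the left edge of this strip, crossing simple poles at $z_i=0$ and at $U_i=0$. Apart from the double residues, every resulting term is
\[
\preccurlyeq\frac{(a,b)}{ab}(ab)^{1/8}\Big(\frac{ab}T\Big)^{(1-\eta)/8}\le\frac{(a,b)}{ab}T^{-\eta/8},
\]
and these contribute $\preccurlyeq T^{1-\eta/8}$ in all.

We have now proved Theorem \ref{twist} with $\mathcal M(a,b)$ replaced by a finite sum $\mathcal M'(a,b)$ of terms $\mathcal C\int(t/2\pi)^{\ell}\Phi(t/T)\dd t$. In each term $\ell$ is a linear form in the shifts, and $\mathcal C$ depends only on $a$, $b$ and the shifts, meromorphically in a fixed neighbourhood of the origin. Fix $a$, $b$ and the $\xi_i$. Then $(\mathcal M'-\mathcal M)/T$ is a meromorphic function of $1/\LL$, in a disc about $0$ whose radius is independent of $a$ and $b$. By \eqref{fixed} and what has just been proved, it decays exponentially as $\LL\to\infty$. It therefore vanishes identically, and Theorem \ref{twist} follows. \qed

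\section{Proof of Lemma \ref{main}}\label{last}

\subsection{Reduction to a contour integral}

Let $\widetilde\Psi(z,w)=\iint\Psi(a,b)e^{za+wb}\dd a\dd b$, which is entire and decays rapidly on vertical lines, and let
\[
\Pi(z,w)=(z^2+\mu^2)(w^2+\mu^2)(z+w).
\]
Then
\begin{equation}\label{inv}
\Theta\Big(\frac{\log m}\LL,\frac{\log n}\LL\Big)=-\frac1{(2\pi i)^2}\int_{(3)}\int_{(3)}\Pi(z,w)\widetilde\Psi(z,w)\,m^{-z/\LL}n^{-w/\LL}\dd z\dd w .
\end{equation}
Expand the amplifiers in $I(\sigma)$, using variables $m,n,z,w$ for the first and $m',n',z',w'$ for the conjugate one. This expresses $I(\sigma)$ as $e^\sigma$ times a combination of the integrals $\mathcal I(mn',m'n)$, with
\[
(\xi_1,\xi_2,\xi_3,\xi_4)=(\sigma-i\mu,\ \sigma+i\mu,\ -i\mu,\ i\mu).
\]
These points are at mutual distances at least $1$. The support of $\Psi$ confines $(mn',m'n)$ to $O(\LL^2)$ dyadic boxes with $AB\le T^{1/2-\eta}$, for some $\eta>0$. In each box, \eqref{inv} writes the coefficient of $\mathcal I(a,b)$ as an integral of the products
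\[
\tau_{(z+\sigma)/\LL,\,w'/\LL}(a)\ \tau_{z'/\LL,\,(w-\sigma)/\LL}(b).
\]
So Theorem \ref{twist} allows us to replace $\mathcal I$ by $\mathcal M$ at a cost of $o(T)$.

We now reunite the boxes and apply \eqref{inv} to the complete sum. Put
\[
(u_1,\dots,u_4)=(\xi_1,\xi_2,\sigma+z,\sigma-w),\qquad(v_1,\dots,v_4)=(\xi_3,\xi_4,-z',w'),
\]
and for $|S|=2$ consider the lists
\[
S^+=(\xi_i:i\in S)\cup(u_3,v_4),\qquad S^-=(\xi_i:i\notin S)\cup(u_4,v_3).
\]
The sum over $a$ and $b$ of $Z_S(a,b)$ times the above product converges absolutely. By comparison of Euler products it equals
\[
\mathcal A\prod_{\xi\in S^+}\prod_{\xi'\in S^-}\zeta\Big(1+\frac{\xi-\xi'}\LL\Big),
\]
where $\mathcal A$ is bounded on the contours and tends pointwise to $A_4$. Each difference $\xi-\xi'$ either has real part at least $2$, or is bounded and has modulus at least $1$. Hence each zeta factor is $O(\LL)$, and it is asymptotic to $\LL/(\xi-\xi')$ pointwise. Dominated convergence gives, uniformly in $\sigma$,
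\begin{equation}\label{limit}
\frac{I(\sigma)}{A_4T\LL^{16}}\longrightarrow\frac1{(2\pi i)^4}\int_{(3)}\!\cdots\!\int_{(3)}\widetilde\Psi(z,w)\widetilde\Psi(z',w')\,\mathcal K\dd z\dd w\dd z'\dd w',
\end{equation}
where
\[
\mathcal K=\Pi(z,w)\Pi(z',w')\sum_{|S|=2}e^{\xi_S-\sigma}\prod_{\xi\in S^+}\prod_{\xi'\in S^-}\frac1{\xi-\xi'} .
\]

\subsection{Deduction of Lemma \ref{main}}

Write $\Delta(u)=\prod_{i<j}(u_j-u_i)$. Expand the determinant of a sum of two matrices into complementary minors, and evaluate the minors by Cauchy's formula. For arbitrary numbers $x_i^\pm$ and $y_j^\pm$ this gives
\[
\det\Big(\frac{x_i^+y_j^+-x_i^-y_j^-}{u_i-v_j}\Big)=\Delta(u)\Delta(-v)\sum_{|I|=|J|}\frac{x_I^+\,x_{I^c}^-\,y_J^+\,y_{J^c}^-}{\prod_{\xi\in u_I\cup v_{J^c}}\prod_{\xi'\in u_{I^c}\cup v_J}(\xi-\xi')},
\]
where $I,J\subset\{1,2,3,4\}$ and $x_I^+=\prod_{i\in I}x_i^+$, and similarly for the other factors. Choose
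\begin{gather*}
x_i^\pm=e^{\pm u_i/2},\qquad y_i^\pm=e^{\mp v_i/2}\qquad(i=1,2),\\
x_3^+=y_3^+=x_4^-=y_4^-=1,\qquad x_3^-=y_3^-=x_4^+=y_4^+=0 .
\end{gather*}
The six surviving terms are those of the sum in $\mathcal K$, and $\Delta(u)\Delta(-v)=4\mu^2\Pi(z,w)\Pi(z',w')$. Multiply the third row by $e^{\sigma/2}$ and the fourth by $e^{-\sigma/2}$. In terms of the column vector $\mathbf e(x)=(e^{-i\mu x},e^{i\mu x})^{\mathsf T}$, we arrive at
\[
4\mu^2\mathcal K=\det\begin{pmatrix}\mathbf G&\mathbf c_+&\mathbf c_-\\ \mathbf r_+&n_+&0\\ \mathbf r_-&0&n_-\end{pmatrix},\qquad
\mathbf G=\int_{-1/2}^{1/2}e^{\sigma x}\mathbf e(x)\mathbf e(x)^*\dd x .
\]
Here, with $y=\frac12-a$,
\[
\mathbf r_+=\int_0^\infty e^{\sigma y-za}\mathbf e(y)^*\dd a,\quad
\mathbf c_+=\int_0^\infty e^{\sigma y-z'a}\mathbf e(y)\dd a,\quad
n_+=\int_0^\infty e^{\sigma y-(z+z')a}\dd a .
\]
The entries $\mathbf r_-,\mathbf c_-,n_-$ are given by the same formulas with $(b,w,w')$ in place of $(a,z,z')$ and with $y=b-\frac12$. The determinant equals
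\begin{equation}\label{expand}
n_+n_-\det\mathbf G-\sum_\pm n_\mp\,\mathbf r_\pm\operatorname{adj}(\mathbf G)\,\mathbf c_\pm+\det\binom{\mathbf r_+}{\mathbf r_-}\det(\mathbf c_+\ \mathbf c_-).
\end{equation}
Since $\det(\mathbf e(x)\ \mathbf e(y))=2i\sin(\mu(y-x))$, we have
\begin{align*}
\det\mathbf G&=2\int_{-1/2}^{1/2}\int_{-1/2}^{1/2}e^{\sigma(x+x')}\sin^2\!\big(\mu(x-x')\big)\dd x\dd x',\\
\mathbf e(y)^*\operatorname{adj}(\mathbf G)\,\mathbf e(y')&=4\int_{-1/2}^{1/2}e^{\sigma x}\sin\!\big(\mu(y-x)\big)\sin\!\big(\mu(y'-x)\big)\dd x .
\end{align*}

Insert \eqref{expand} into \eqref{limit}. The contour integrals convert each factor $e^{-za-wb}$ into $\Psi(a,b)$, and likewise for $z'$ and $w'$. The first and last terms of \eqref{expand} give $Q_1(e^{\sigma x})$ and $Q_3(e^{\sigma x})$, which are even in $\sigma$ by the symmetry of $\Psi$. The two terms of the middle sum give $\frac12Q_2(e^{\sigma x})$ and, after the substitutions $x\mapsto-x$ and $a\leftrightarrow b$, $\frac12Q_2(e^{-\sigma x})$. The limit in \eqref{limit} is therefore $Q(\cosh\sigma x)/(4\mu^2)$. This proves Lemma \ref{main}, and with it Theorem \ref{gap}. \qed

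\end{document}
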